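\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{lem}{Lemma}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{Counting the zeros of $\zeta'(s)$ with the maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $N(T)$ and $N_1(T)$ count the zeros of $\zeta(s)$ and $\zeta'(s)$ up to height $T$. Assuming the Riemann Hypothesis, we give a short proof that
\[
N_1(T)=N(T)-\frac{\log 2}{2\pi}\,T+O\big(\sqrt{\log T\log\log T}\,\big).
\]
Inserting Littlewood's classical estimate for $N(T)$ gives Ge's theorem that
$N_1(T)=\frac{T}{2\pi}\log\frac{T}{4\pi e}+O(\log T/\log\log T)$.
The proof uses no earlier result on the zeros of $\zeta'$.
\end{abstract}

\maketitle

\section{Introduction}

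Write $s=\sigma+it$. Let $N(T)$ and $N_1(T)$ be the numbers of zeros of $\zeta(s)$ and $\zeta'(s)$, counted with multiplicity, in the region $\sigma>0$, $0<t\le T$. Define $E$ and $E_1$ by
\[
N(T)=\frac{T}{2\pi}\log\frac{T}{2\pi e}+E(T),\qquad
N_1(T)=\frac{T}{2\pi}\log\frac{T}{4\pi e}+E_1(T).
\]
The Riemann--von Mangoldt formula says that $E(T)\ll\log T$ \cite[Theorem 9.4]{Tit}. Littlewood \cite{Lit} showed that the Riemann Hypothesis (RH) implies
\begin{equation}\label{eq:lit}
E(T)\ll\frac{\log T}{\log\log T};
\end{equation}
see also \cite[Theorems 9.3 and 14.13]{Tit}.

\subsection*{Known results}
Berndt \cite{Ber} proved unconditionally that $E_1(T)\ll\log T$. Under RH, Akatsuka \cite{Aka} obtained $E_1(T)\ll\log T/\sqrt{\log\log T}$, and Ge \cite[Theorem 1]{Ge} obtained the best known bound,
\begin{equation}\label{eq:ge}
E_1(T)\ll\frac{\log T}{\log\log T}.
\end{equation}
Ge also proved \cite[Theorem 2]{Ge} that if RH holds and $E(T)\ll\Phi(T)$, where $\Phi$ is increasing and $\log\log T\ll\Phi(T)\ll\log T$, then
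\begin{equation}\label{eq:ge2}
E_1(T)\ll\Phi(2T)+\sqrt{\log T}\,\log\log T.
\end{equation}
Ge and Suriajaya \cite{GS} gave a modified proof of \eqref{eq:ge} and \eqref{eq:ge2}. It also covers higher derivatives, which we do not treat.

\subsection*{What is new}
We give a simpler proof of \eqref{eq:ge}. It works by comparing $E_1$ with $E$ directly, and yields the following stronger statement, which to my knowledge is new.

\begin{thm}\label{thm}
Assume RH. As $T\to\infty$,
\[
N_1(T)-N(T)=-\frac{\log2}{2\pi}\,T+O\big(\sqrt{\log T\log\log T}\,\big).
\]
Equivalently, $E_1(T)=E(T)+O\big(\sqrt{\log T\log\log T}\,\big)$.
\end{thm}

Since $\sqrt{\log T\log\log T}=o(\log T/\log\log T)$, Theorem \ref{thm} and \eqref{eq:lit} give Ge's theorem at once.

\begin{cor}[Ge]\label{cor}
Assume RH. As $T\to\infty$,
\[
N_1(T)=\frac{T}{2\pi}\log\frac{T}{4\pi e}+O\Big(\frac{\log T}{\log\log T}\Big).
\]
\end{cor}

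The proofs in \cite{Ge} and \cite{GS} have four main ingredients:
\begin{itemize}
\item a bound of Akatsuka's type for $\arg\zeta'$ away from the critical line, quoted from earlier papers;
\item the partial fraction expansion of $\zeta''/\zeta'$;
\item a bound for the number of zeros of $\zeta'$ in small boxes, based on work of Zhang \cite{Zha};
\item a division of the nearby zeros of $\zeta'$ into ranges that are estimated separately.
\end{itemize}
We need none of these. They are replaced by one elementary lemma on bounded functions in a disc. Littlewood's bound \eqref{eq:lit}, which those proofs also use, plays no part in the proof of Theorem \ref{thm}. It enters only in the deduction of Corollary \ref{cor} just given.

\section{A lemma on bounded functions}

\begin{lem}
Let $b$ be holomorphic on the closed unit disc, with $|b|\le1$ there, $b(0)\ne0$ and $b(1)=1$. Then the number $n$ of zeros of $b$ on $[0,1]$, counted with multiplicity, satisfies
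\[
n^2\le|b'(1)|\,\log\frac1{|b(0)|}.
\]
\end{lem}

\begin{proof}
Let the zeros be $r_1,\dots,r_n\in(0,1)$, and put $P(z)=\prod_j\frac{z-r_j}{1-r_jz}$. Since $|P|=1$ on the unit circle, the maximum principle applied to $b/P$ gives $|b|\le|P|$ in the disc. At $z=0$ this yields
\[
\sum_j(1-r_j)\le\sum_j\log\frac1{r_j}\le\log\frac1{|b(0)|}.
\]
For real $x<1$ close to $1$ it yields $1-P(x)\le1-|b(x)|\le|1-b(x)|$. Divide by $1-x$ and let $x\to1$. As $P(1)=b(1)=1$, we get
\[
\sum_j\frac1{1-r_j}\le\sum_j\frac{1+r_j}{1-r_j}=P'(1)\le|b'(1)|.
\]
Now multiply the two displayed inequalities and apply Cauchy--Schwarz.
\end{proof}

\section{Proof of Theorem \ref{thm}}

Assume RH and put $f=\zeta'/\zeta$. We use two textbook formulas for $f$. First, since $f(s)=-\sum_{n\ge2}\Lambda(n)n^{-s}$ for $\sigma>1$, we can fix a constant $c\ge2$ such that
\begin{equation}\label{eq:right}
f(s)=-2^{-s}(\log2)\big(1+\eta(s)\big),\qquad|\eta(s)|\le\tfrac12\qquad(\sigma\ge c).
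\end{equation}
In particular, $\zeta'$ has no zeros with $\sigma\ge c$. Second, the Hadamard product for $\zeta$ \cite[\S2.12]{Tit} and Stirling's formula give
\begin{equation}\label{eq:had}
\Re f(s)=\sum_\rho\frac{\sigma-\frac12}{|s-\rho|^2}-\frac12\log t+O(1)
\qquad(0\le\sigma\le2c,\ \ t\ge2,\ \ \zeta(s)\ne0),
\end{equation}
where $\rho$ runs over the nontrivial zeros of $\zeta$. Only the sign of the sum will matter.

\subsection*{Step 1: the argument principle}
By \eqref{eq:had} we can fix $t_0$ such that $\Re f<0$ for $0\le\sigma\le\frac12$, $t\ge t_0$, away from the poles of $f$. We choose it so that $f$ has no zero or pole on the segment $[0,c]+it_0$.

Suppose that $T>t_0$ and that $f$ has no zero or pole on $[0,c]+iT$. In the rectangle $0\le\sigma\le c$, $t_0\le t\le T$, the number of zeros of $f$ minus the number of poles is $N_1(T)-N(T)+O(1)$. Along the bottom side, $\arg f$ changes by a constant. Up the right side it changes by $-T\log2+O(1)$, by \eqref{eq:right}. Along the left side, and along the part of the top side with $\sigma\le\frac12$, it changes by $O(1)$, because $\Re f<0$ there. Hence
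\begin{equation}\label{eq:arg}
2\pi\big(N_1(T)-N(T)\big)=-T\log2+\Delta_T\arg f+O(1),
\end{equation}
where $\Delta_T$ denotes the change along the segment from $c+iT$ to $\frac12+iT$.

\subsection*{Step 2: heights close to a zero of $\zeta$}
Let $\rho=\frac12+i\gamma$ be a zero of $\zeta$ of multiplicity $m\ge1$, with $\gamma$ large. Put
\[
A=\log\gamma,\qquad w=\frac{f}{f+2A}.
\]
Let $Q$ be the rectangle $\frac12\le\sigma\le2c$, $|t-\gamma|\le c$. By \eqref{eq:had}, we have $\Re f>-A$ on $Q$ away from the poles of $f$. This inequality is the same as $|f|<|f+2A|$. So the meromorphic function $w$ is holomorphic on $Q$, and $|w|\le1$ there. Since $f$ has a simple pole of residue $m$ at $\rho$, and $|f(c+i\gamma)|\asymp1$ by \eqref{eq:right}, we have
\begin{equation}\label{eq:w}
w(\rho)=1,\qquad w'(\rho)=-\frac{2A}{m},\qquad|w(c+i\gamma)|\gg\frac1A.
\end{equation}

If $|\cos\theta|<\frac12$ then $|\cos2\theta|>\frac12$. We can therefore choose $k\in\{1,2\}$ such that
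\[
\big|\Re\big(w(c+i\gamma)^k\big)\big|\ge\tfrac12|w(c+i\gamma)|^k\gg A^{-2}.
\]
With $\gamma$, $A$ and $k$ fixed, define
\[
B_T(z)=\tfrac12\big(w(z+iT)^k+w(z-iT)^k\big).
\]
Since $w(\bar s)=\overline{w(s)}$, we have $B_T(\sigma)=\Re\big(w(\sigma+iT)^k\big)$ for real $\sigma$. By the same symmetry, $B_\gamma$ is holomorphic and bounded by $1$ on the disc $|z-c|\le c-\frac12$. By \eqref{eq:w} and the choice of $k$,
\[
B_\gamma(\tfrac12)=1,\qquad|B_\gamma'(\tfrac12)|=\frac{2kA}{m}\le4A,\qquad|B_\gamma(c)|\gg A^{-2}.
\]
Apply the Lemma to $b(z)=B_\gamma\big(c-(c-\frac12)z\big)$. It shows that the number $n$ of zeros of $B_\gamma$ on $[\frac12,c]$, counted with multiplicity, satisfies
\[
n\ll\sqrt{A\log A}.
\]

Now let $T\ne\gamma$ be sufficiently close to $\gamma$ (how close may depend on $\gamma$). Then $f$ has no zero or pole on $[0,c]+iT$. Also, $B_T\to B_\gamma$ uniformly on a complex neighbourhood of $[\frac12,c]$ as $T\to\gamma$, so by Hurwitz's theorem $B_T$ has at most $n$ zeros on $[\frac12,c]$. These cut the segment into at most $n+1$ pieces. Inside each piece $\Re\big(w(\sigma+iT)^k\big)$ has constant sign, so $\arg w^k$ changes there by at most $\pi$. Thus $|\Delta_T\arg w|\le(n+1)\pi$. Since $f=w\cdot(f+2A)$ and $\Re(f+2A)>0$ on the segment, it follows that $|\Delta_T\arg f|\le(n+2)\pi$. By \eqref{eq:arg},
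\begin{equation}\label{eq:near}
N_1(T)-N(T)=-\frac{\log2}{2\pi}\,\gamma+O\big(\sqrt{\log\gamma\log\log\gamma}\,\big)
\end{equation}
for all $T\ne\gamma$ sufficiently close to $\gamma$, on either side. The implied constant is absolute.

\subsection*{Step 3: all heights}
Given a large $T$, let $\gamma\le T<\gamma^*$ be consecutive distinct ordinates of zeros of $\zeta$. The Riemann--von Mangoldt formula gives $N(\gamma+H)>N(\gamma)$ for a large absolute constant $H$, so both $\gamma$ and $\gamma^*$ are $T+O(1)$. On $[\gamma,\gamma^*)$ the function $N$ is constant, so $D=N_1-N$ is nondecreasing and right-continuous there. Hence
\[
D(\gamma+0)\le D(T)\le D(\gamma^*-0).
\]
By \eqref{eq:near}, applied at $\gamma$ and at $\gamma^*$, both outer terms are
\[
-\frac{\log2}{2\pi}\,T+O\big(\sqrt{\log T\log\log T}\,\big).
\]
This proves Theorem \ref{thm}, and with it Corollary \ref{cor}. \qed

\section{Further consequences and sources}

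Theorem \ref{thm} sharpens both theorems of \cite{Ge} with no further work. Assume RH.

\begin{enumerate}
\item Carneiro, Chandee and Milinovich \cite{CCM} proved \eqref{eq:lit} in the form $|E(T)|\le(\frac14+o(1))\log T/\log\log T$. Therefore
\[
|E_1(T)|\le\Big(\frac14+o(1)\Big)\frac{\log T}{\log\log T}.
\]
\item If $E(T)\ll\Phi(T)$ for any positive function $\Phi$, then
\[
E_1(T)\ll\Phi(T)+\sqrt{\log T\log\log T},
\]
which improves \eqref{eq:ge2}. In particular, the bound $O(\sqrt{\log T\log\log T})$, conjectured for $E(T)$ by Farmer, Gonek and Hughes \cite{FGH}, holds for $E(T)$ if and only if it holds for $E_1(T)$.
\end{enumerate}

\subsection*{Sources of the ideas}
The use of the sign of $\Re\zeta'/\zeta$ in Step 1 follows Levinson and Montgomery \cite{LM}, and \eqref{eq:arg} is a form of the standard starting point of \cite{Aka,Ge,GS}. Bounding a change of argument by counting the zeros of a real part is Backlund's method (see \cite[\S9.4]{Tit}). Akatsuka \cite[Lemma 2.3]{Aka} bounded the argument of $\zeta'/\zeta$, suitably normalized, by $O(\log\log T/(\sigma-\frac12))$ to the right of the critical line. The two inequalities in the Lemma are classical. The first is Jensen's, and the second is a case of Julia's boundary Schwarz lemma (compare \cite{Oss}).

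The function $1/w=1+2A\zeta/\zeta'$ resembles the function $1+2\vartheta'(t)\zeta/\zeta'$, with $\vartheta$ the Riemann--Siegel theta function. Arias de Reyna and van de Lune \cite{AL} studied the latter on the critical line and computed the derivative of its phase at the zeros of $\zeta$; see also \cite{Zha}.

The new step here is to take Backlund's disc tangent to the critical line at a zero of $\zeta$. There $|w|$ attains its maximum, so Julia's inequality is available as well as Jensen's.

\end{document}
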